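\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\makeatletter
\renewcommand{\paragraph}{\@startsection{paragraph}{4}{\z@}%
  {-.9\baselineskip}{.35\baselineskip}{\normalfont\bfseries}}
\makeatother

\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\dV}{\mathrm dV}
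\newcommand{\bs}{\mathbf s}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\sC}{\mathscr C}

\begin{document}

\title[Central Limit Theorems for Common Zeros via Local Resampling]
{Central Limit Theorems\\ for Common Zeros via Local Resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Guo's variance asymptotics and central limit
theorems for the common zeros of \(k\) independent Gaussian holomorphic
sections of \(L^N\), where \(L\) is a positive line bundle on a compact
complex manifold. The proof covers every codimension, smooth test forms,
weighted volumes in \(\sC^2\) domains, and conditioning on a finite set of
zeros that may meet the boundary. Its main step bounds the change in a
statistic when the sections are modified near one point. Resampling turns
this bound into an approximation by a locally dependent sum, and
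conditioning is another modification of the same kind. No chaos expansion
or diagram formula is needed. The argument also gives a rate in
Wasserstein distance, which for zero counts is sharp up to a power of
\(\log N\).
\end{abstract}

\maketitle

\section{Introduction}

Two problems of Shiffman and Zelditch~\cite[Section~5]{SZ2} concern the
asymptotic normality of the common zeros of several random holomorphic
sections, one for smooth statistics and one for the number of zeros in a
domain. Guo~\cite{Guo} solved both. He also proved that the leading
variance of a nontrivial smooth statistic is positive, found the leading
variance of weighted volumes, and showed that these results survive
conditioning on finitely many zeros. We prove his two main theorems, under
the same hypotheses, by a different and much shorter argument, and we add
a rate of convergence.

Throughout, \(M\) is a compact complex manifold of dimension \(m\), and
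\((L,h)\to M\) is a holomorphic line bundle with a smooth, positively
curved metric. Put \(\omega=\pi c_1(L,h)\) and \(\dV=\omega^m/m!\), and give
\(\cH_N=H^0(M,L^N)\) the \(L^2\) inner product defined by \(h^{\otimes N}\)
and \(\dV\). A random element of a subspace of \(\cH_N\) is \emph{standard
Gaussian} if its coordinates in an orthonormal basis of that subspace are
independent with law \(\mathcal N_{\mathbb C}(0,1)\).

Fix \(1\leqslant k\leqslant m\). For a system \(\bs=(s_1,\dots,s_k)\) whose
divisors meet properly, let \([Z_{\bs}]\) be the current of integration
over the common zeros, counted with multiplicity. For a bounded Borel form
\(\psi\) of bidegree \((m-k,m-k)\), write
\[
 X^\psi(\bs)=\int_M[Z_{\bs}]\wedge\psi .
\]
When the \(s_j\) are independent and standard Gaussian in \(\cH_N\), we
call \(\bs\) a \emph{standard system} and denote this variable by
\(X_N^\psi\). We abbreviate \(\beta=\omega^{m-k}/(m-k)!\) and write
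\(\sigma\) for the \((2m-1)\)-dimensional area.

\begin{defi}
Following~\cite{Guo}, we call \(\varphi\) \emph{admissible} in either of
two cases.
\begin{enumerate}
\item[\textbf{(S)}] \(\varphi\) is a real \((m-k,m-k)\)-form of class
\(\sC^3\), and \(\partial\bar\partial\varphi\not\equiv0\). Here we set
\(d=2m\) and \(v_N=N^{2k-m-2}\).
\item[\textbf{(D)}] \(\varphi=f\chi_U\beta\), where \(\chi_U\) is the
indicator of an open domain \(U\subsetneq M\) lying on one side of its
\(\sC^2\) boundary, and \(f\in\sC^3(M,\mathbb R)\) does not vanish
identically on \(\partial U\). Here we set \(d=2m-1\) and
\(v_N=N^{2k-m-1/2}\).
\end{enumerate}
\end{defi}

The constants in the main theorems come from the following result of
Shiffman and Zelditch.

\begin{thm}[{\cite[Theorem~1.1]{SZ2}, \cite[Theorem~1.4]{SZ1}}]
\label{thm:SZ}
There are a universal Hermitian form \(B_{m,k}\) and a universal constant
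\(\nu_{m,k}>0\) with the following properties as \(N\to\infty\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(\varphi\) is a real \((m-k,m-k)\)-form of class \(\sC^3\), then
\[
 N^{-(2k-m-2)}\Var X_N^\varphi\longrightarrow
 \int_MB_{m,k}(\partial\bar\partial\varphi,\partial\bar\partial\varphi)\,\dV .
\]
\item Let \(G\subset M\) be a domain such that, near each boundary point, a
\(\sC^2\) diffeomorphism carries \(\overline G\) to a closed polyhedral
cone. Then
\[
 N^{-(2k-m-1/2)}\Var X_N^{\chi_G\beta}\longrightarrow
 \nu_{m,k}\,\sigma(\partial G).
\]
\end{enumerate}
\end{thm}

\paragraph{Finite-point conditioning}
Let \(\cP\subset M\) be a finite set that does not depend on \(N\), and let
\(\cH_{N,\cP}\subset\cH_N\) consist of the sections vanishing on \(\cP\). A
standard Gaussian section conditioned to vanish on \(\cP\) is a standard
Gaussian element of \(\cH_{N,\cP}\); see~\cite{SZZ}. Write
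\(X_{N,\cP}^\varphi\) for the statistic of \(k\) independent sections with
this law. The set \(\cP\) may be empty, and it may meet \(\partial U\).

\begin{maintheorem}\label{main:variance}
For every \(1\leqslant k\leqslant m\), every finite \(\cP\) and every
admissible \(\varphi\),
\[
 \lim_{N\to\infty}\frac{\Var X_{N,\cP}^\varphi}{v_N}=
 \begin{cases}
 \displaystyle\int_MB_{m,k}(\partial\bar\partial\varphi,
   \partial\bar\partial\varphi)\,\dV&\text{in case \textup{(S)}},\\[10pt]
 \displaystyle\nu_{m,k}\int_{\partial U}f^2\,\mathrm d\sigma
   &\text{in case \textup{(D)}},
 \end{cases}
\]
and the limit is strictly positive in both cases.
\end{maintheorem}

Let \(\mathcal N\) be a standard real Gaussian variable. The Wasserstein
distance \(d_{\mathrm W}(F,\mathcal N)\) is the supremum of
\(|\E g(F)-\E g(\mathcal N)|\) over all \(1\)-Lipschitz functions \(g\).

\begin{maintheorem}\label{main:clt}
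With the same data, there is a constant \(C\) such that, for large \(N\),
\[
 d_{\mathrm W}\Biggl(\frac{X_{N,\cP}^\varphi-\E X_{N,\cP}^\varphi}
 {\sqrt{\Var X_{N,\cP}^\varphi}},\ \mathcal N\Biggr)
 \leqslant CN^{-d/4}(\log N)^{2m+3}.
\]
In particular, the standardized statistic converges in law to
\(\mathcal N\).
\end{maintheorem}

Apart from the rate, these are Main Theorems~1 and~2 of~\cite{Guo}. We use
no result of that paper. Besides standard facts about currents, we quote
Theorem~\ref{thm:SZ} and the usual Bergman kernel estimates, on which
\cite{Guo} also relies, and the normal approximation of a sum with a
dependency graph. We do not reprove the further results of~\cite{Guo},
such as the abstract kernel criterion, the explicit lower bound for the
limit in case~(S), and the expansion of the conditional mean.

\paragraph{Proof strategy}
Let \(r\) be a large multiple of \(\sqrt{\log N/N}\), and suppose that two
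Gaussian systems agree up to a high negative power of \(N\) outside a ball
of radius \(2r\). The Poincar\'e--Lelong formula shows that a test form
which is \(\partial\bar\partial\)-closed on the ball can hardly tell them
apart. A general test form may therefore be cut off near the ball, after
subtracting its Taylor polynomial of degree one if we wish. The two
statistics then differ by at most the size of the remaining form times the
local volume of the zeros, which is of order \(N^kr^{2m}\).

We cut \(M\) into cells of size \(r\) and write each section as a sum of
independent pieces, one for each cell. Resampling a piece is a
modification of the above kind. Hence the martingale differences of the
statistic are small, and each depends essentially on boundedly many
pieces. This gives the CLT once the order of the variance is known.
Conditioning is a modification near \(\cP\), so the same estimate disposes
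of it.

In case~(S) we bound the variance from below by computing the covariance
with one explicit random variable. In case~(D) the martingale differences
distribute the unweighted variance over the cells. The resulting measure
is identified by polarizing Theorem~\ref{thm:SZ}(ii), and the weighted
variance is asymptotically the integral of \(f^2\) against it.

\paragraph{Related results}
Sodin and Tsirelson~\cite{ST} proved asymptotic normality for smooth
statistics of the model Gaussian analytic functions in one variable, using
chaos expansions and diagrams. Shiffman and Zelditch~\cite{SZ2} applied
their criterion to the case \(k=1\). The proof in~\cite{Guo} extends this
method to products of currents and removes the chaos cutoff by Abel
summation.

Several ingredients below are adapted from~\cite{Guo}. The telescoped
Poincar\'e--Lelong identity, the inductive bound for local masses and the
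orthogonal coupling all occur there in the treatment of conditioning. Our
point is that the first two, combined with resampling, also prove the CLT.
The idea of obtaining the lower bound from a component that is quadratic
in several sections is taken from~\cite{Guo} as well, although we do not
compute the norm of that component. So is the idea of freezing the weight
and comparing with the unweighted formula.

On the probabilistic side, Nazarov and Sodin~\cite{NS} derived CLTs for the
zeros of the Gaussian entire function from almost independence of distant
regions. Martingales obtained by resampling white noise cell by cell were
used for excursion sets by Beliaev, McAuley and Muirhead~\cite{BMM}, in the
line of Penrose~\cite{Pen}. Chatterjee~\cite{Cha} developed the general
principle that small influences and sparse interactions imply normality.
For a recent Wasserstein bound for real zeros, also sharp up to
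logarithms, see Huang, Su and Wang~\cite{HSW}.

\paragraph{Organization}
Section~\ref{sec:background} collects the background.
Section~\ref{sec:stability} proves the estimate for local modifications,
and Section~\ref{sec:resampling} applies it to resampling. The
unconditioned variances are treated in Section~\ref{sec:variance}.
Section~\ref{sec:conclusion} adds the conditioning and completes both
proofs.

\section{Kernel estimates and intersection currents}\label{sec:background}

From now on \(N\) is large. The constants \(C,c>0\) depend neither on \(N\)
nor on the points or cells under consideration. We write \(\|\cdot\|_p\)
for the \(L^p\) norm of a random variable and set
\(\ddc=(\sqrt{-1}/\pi)\partial\bar\partial\).

\subsection{The Bergman kernel}

Let \(\mathsf b_N(z)=\E|s(z)|^2\) for a standard Gaussian \(s\in\cH_N\). For
each \(z\in M\) there is a unit vector \(e_z\in\cH_N\), unique up to a
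phase, such that
\begin{equation}\label{eq:coherent}
 |s(z)|^2=\mathsf b_N(z)\,|\langle s,e_z\rangle|^2
 \qquad\text{for all }s\in\cH_N.
\end{equation}
The smooth function \(\tau_N(z,w)=|\langle e_z,e_w\rangle|^2\in[0,1]\) is the
squared modulus of the normalized Bergman kernel. We use the following
estimates from \cite[Theorem~1]{Zel} and
\cite[Theorem~2.4 and Propositions~2.6--2.8]{SZ1}.
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item \(\pi^mN^{-m}\mathsf b_N=1+O(N^{-1})\) in \(\sC^2(M)\).
\item For each \(A>0\) there is \(b>0\) such that \(\tau_N\) and its
derivatives of order at most two are \(O(N^{-A})\), uniformly for
\(\dist(z,w)\geqslant b\sqrt{\log N/N}\).
\item In holomorphic normal coordinates at any point,
\[
 \tau_N(u/\sqrt N,v/\sqrt N)=e^{-|u-v|^2}\bigl(1+R_N(u,v)\bigr).
\]
For each \(b'>0\), the function \(R_N\) and its derivatives of order at most
two tend to zero, uniformly in the centre and in
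\(|u|+|v|<b'\sqrt{\log N}\).
\end{enumerate}
Fix \(b\) as in (K2) for \(A=82m\); any large exponent would do. Put
\begin{equation}\label{eq:scales}
 \ell=b\sqrt{\log N},\qquad r=\ell/\sqrt N,\qquad a_N=N^kr^{2m}.
\end{equation}
Then \(a_N\geqslant N^{k-m}\) and \(a_Nr^2\geqslant N^{k-m-1}\). By (K2)
and (K3), for all \(z,w\in M\),
\begin{equation}\label{eq:global}
 \tau_N(z,w)\leqslant Ce^{-cN\dist(z,w)^2}+CN^{-82m},\qquad
 |\ddc\tau_N(\cdot,w)|\leqslant CN.
\end{equation}

\subsection{The Poincar\'e--Lelong formula}

Let \(s_1,\dots,s_j\), with \(j\leqslant m\), be independent, each standard
Gaussian in \(\cH_N\) or in \(\cH_{N,\cP}\). Since \(L\) is ample, these spaces
have no base points outside \(\cP\). Thus, almost surely, no section
vanishes identically on a positive-dimensional component of the zero set
of any subfamily of the others, and all intersections are proper. The
current \([Z_{s_1,\dots,s_j}]\) is closed, positive and independent of the
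order of the sections. With \(T=[Z_{s_1,\dots,s_{j-1}}]\), or \(T=1\) if
\(j=1\), it satisfies
\begin{equation}\label{eq:PL}
 \int_M[Z_{s_1,\dots,s_j}]\wedge\psi
 =\frac N\pi\int_MT\wedge\omega\wedge\psi
  +\int_M\log|s_j|\;T\wedge\ddc\psi
\end{equation}
for all \((m-j,m-j)\)-forms \(\psi\) of class \(\sC^2\); see
\cite[Chapter~III, Section~4]{Dem}. Adding a constant to the logarithm
does not affect this identity.

By~\eqref{eq:PL} and induction, the \emph{trace measure}
\(\mu_j=[Z_{s_1,\dots,s_j}]\wedge\omega^{m-j}\) has deterministic mass. By
positivity it dominates the pairing with any bounded form:
\begin{equation}\label{eq:trace}
 \mu_j(M)=(N/\pi)^j\int_M\omega^m,\qquad
 \bigl|[Z_{s_1,\dots,s_j}]\wedge\psi\bigr|\leqslant C|\psi|\,\mu_j .
\end{equation}
In particular, all our statistics are bounded for fixed \(N\).

\begin{lem}\label{lem:means}
Let \(\bs\) be a standard system. For each \(j\), let \(w_j\) be a real
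square-integrable function of \(s_j\) such that
\(u_j(z)=\E[w_j\log|s_j(z)|]\) is smooth. Then, for \(\psi\) of class
\(\sC^2\),
\[
 \E\bigl[w_1\cdots w_kX_N^\psi\bigr]
 =\int_M\bigwedge_{j=1}^k\Bigl(\frac N\pi\,\E[w_j]\,\omega+\ddc u_j\Bigr)
 \wedge\psi .
\]
\end{lem}

\begin{proof}
Multiply~\eqref{eq:PL}, with \(j=k\), by \(w_k\) and integrate over \(s_k\).
Fubini's theorem applies because \(\|\log|s_k(z)|\|_2\) is bounded in \(z\).
As \(T\) is closed, we may move \(\ddc\) from \(\psi\) to \(u_k\). The result
is the pairing of \(T\) with the \(\sC^2\) form
\((\frac N\pi\E[w_k]\omega+\ddc u_k)\wedge\psi\). Now repeat with
\(s_{k-1},\dots,s_1\).
\end{proof}

The choice \(w_j=1\) gives \(u_j=\frac12\log\mathsf b_N+\mathrm{const}\) and
recovers the known formula for the expected current. With (K1), it shows
that a standard system satisfies
\begin{equation}\label{eq:mean-mass}
 \E\mu_k\leqslant CN^k\,\dV .
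\end{equation}

\section{A stability estimate for local modifications}\label{sec:stability}

In this section \(E\) is either a single point, which may vary with \(N\),
or the fixed set \(\cP\). We write \(E_\rho\) for its open
\(\rho\)-neighbourhood.

\begin{defi}\label{def:modification}
Let \(\bs\) be a standard system. A system \(\bs'\) is a \emph{modification
of \(\bs\) at \(E\)} if the pairs \((s_j,s_j')\), \(1\leqslant j\leqslant k\),
are independent circularly symmetric complex Gaussian vectors, each
\(s_j'\) is standard Gaussian in \(\cH_N\) or in \(\cH_{N,\cP}\), and
\begin{equation}\label{eq:close}
 \E|\langle s_j-s_j',e_z\rangle|^2\leqslant N^{-80m}
 \qquad\text{for }z\notin E_{2r}.
\end{equation}
\end{defi}

We measure the size of a \(\sC^2\) test form near \(E\) by
\[
 [\psi]_E=\min\bigl\{\|\psi\|_{\sC^0(E_{4r})},\
 r^2\|\psi\|_{\sC^2(E_{4r})}\bigr\}.
\]

\begin{pro}\label{prop:stability}
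If \(\bs'\) is a modification of \(\bs\) at \(E\), then every \(\sC^2\) test
form \(\psi\) satisfies
\[
 \|X^\psi(\bs)-X^\psi(\bs')\|_4
 \leqslant Ca_N[\psi]_E+CN^{k-10m}\|\psi\|_{\sC^2(M)},
\]
with \(C\) independent of \(\psi\).
\end{pro}

The proof needs two lemmas. Both use the following consequence of
Minkowski's inequality: if a random function \(F\) is independent of a
random positive measure \(\mu\), and \(K\subset M\) is a Borel set, then
\begin{equation}\label{eq:Minkowski}
 \Bigl\|\int_K|F|\,\mathrm d\mu\Bigr\|_4
 \leqslant\sup_{z\in K}\|F(z)\|_4\;\|\mu(K)\|_4 .
\end{equation}
For small \(\rho\geqslant r\), fix smooth cutoffs
\(0\leqslant\chi_{x,\rho}\leqslant1\), equal to one on \(B(x,\rho)\) and
supported in \(B(x,2\rho)\), with
\(\|\chi_{x,\rho}\|_{\sC^2}\leqslant C\rho^{-2}\leqslant CN\). The first
lemma is a probabilistic form of the Chern--Levine--Nirenberg inequality.

\begin{lem}\label{lem:mass}
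For a standard system, \(\|\mu_k(B(x,4r))\|_4\leqslant Ca_N\) for all
\(x\in M\).
\end{lem}

\begin{proof}
Apply~\eqref{eq:PL} to \(\chi_{x,\rho}\,\omega^{m-j}\) and
use~\eqref{eq:trace}. This gives
\[
 \mu_j(B(x,\rho))\leqslant CN\int_{B(x,2\rho)}
 \Bigl(1+\bigl|\log(N^{-m/2}|s_j|)\bigr|\Bigr)\,\mathrm d\mu_{j-1}.
\]
By (K1), \(N^{-m/2}|s_j(z)|\) is the modulus of a complex Gaussian whose
variance is bounded above and below. Hence~\eqref{eq:Minkowski} yields
\(\|\mu_j(B(x,\rho))\|_4\leqslant CN\|\mu_{j-1}(B(x,2\rho))\|_4\). After
\(k\) steps we reach \(\mu_0(B(x,2^{k+2}r))\leqslant Cr^{2m}\).
\end{proof}

\begin{lem}\label{lem:remote}
If \(\bs'\) is a modification of \(\bs\) at \(E\), and \(\psi\) is a \(\sC^2\)
test form with \(\ddc\psi=0\) on \(E_{2r}\), then
\[
 \|X^\psi(\bs)-X^\psi(\bs')\|_4\leqslant CN^{k-1-10m}\|\psi\|_{\sC^2(M)}.
\]
\end{lem}

\begin{proof}
Replace the sections one at a time. By~\eqref{eq:PL},
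\[
 X^\psi(\bs)-X^\psi(\bs')
 =\sum_{j=1}^k\int_{M\setminus E_{2r}}\log\frac{|s_j|}{|s_j'|}\;
 T_j\wedge\ddc\psi,\qquad
 T_j=[Z_{s_1',\dots,s_{j-1}',s_{j+1},\dots,s_k}].
\]
The current \(T_j\) is independent of \((s_j,s_j')\) and has mass
\(O(N^{k-1})\). By \eqref{eq:trace} and~\eqref{eq:Minkowski}, it suffices to
show that the logarithm has \(L^4\) norm \(O(N^{-10m})\) at each
\(z\notin E_{2r}\).

Put \(\xi=\langle s_j,e_z\rangle\) and \(\xi'=\langle s_j',e_z\rangle\). These
are complex Gaussians of variance at least \(1/2\), so their reciprocals
are bounded in \(L^{3/2}\). Their difference is also Gaussian, and
\(\|\xi-\xi'\|_3\leqslant CN^{-40m}\) by~\eqref{eq:close}. The bound
\(\log(1+t)\leqslant4t^{1/4}\), with \(t=|\xi-\xi'|/\min(|\xi|,|\xi'|)\), and
H\"older's inequality give
\[
 \E\Bigl|\log\frac{|\xi|}{|\xi'|}\Bigr|^4
 \leqslant4^4\,\E\Bigl[|\xi-\xi'|\Bigl(\frac1{|\xi|}+\frac1{|\xi'|}\Bigr)\Bigr]
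 \leqslant CN^{-40m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
The balls \(B(x,4r)\), \(x\in E\), are disjoint. Set
\(\chi=\sum_{x\in E}\chi_{x,2r}\), and let \(\mu\) and \(\mu'\) be the trace
measures of \(\bs\) and \(\bs'\). Lemma~\ref{lem:mass} bounds
\(\int\chi\,\mathrm d\mu\). The form \(\chi\omega^{m-k}\) is closed on
\(E_{2r}\), so Lemma~\ref{lem:remote} transfers this bound to \(\mu'\) with an
error \(O(N^{k-10m})\). Thus
\begin{equation}\label{eq:both-masses}
 \Bigl\|\int_M\chi\,\mathrm d(\mu+\mu')\Bigr\|_4\leqslant Ca_N.
\end{equation}

We choose a form \(\psi_0\) on \(E_{4r}\) in one of two ways. Either
\(\psi_0=0\), or on each ball \(\psi_0\) is the Taylor polynomial of degree
one of \(\psi\) at the centre, computed in a chart of a fixed finite
holomorphic atlas. In both cases \(\ddc\psi_0=0\), and for one of the two
choices \(|\psi-\psi_0|\leqslant C[\psi]_E\) on \(E_{4r}\). With that choice,
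put \(\psi_1=\chi(\psi-\psi_0)\). By \eqref{eq:trace}
and~\eqref{eq:both-masses},
\[
 \|X^{\psi_1}(\bs)-X^{\psi_1}(\bs')\|_4\leqslant Ca_N[\psi]_E.
\]
The remainder \(\psi-\psi_1\) equals \(\psi_0\) on \(E_{2r}\) and has \(\sC^2\)
norm at most \(CN\|\psi\|_{\sC^2(M)}\). Applying Lemma~\ref{lem:remote} to it
completes the proof.
\end{proof}

\section{Martingale differences from resampling}\label{sec:resampling}

We realize a standard system as a function of independent variables
attached to small cells. The estimates of Section~\ref{sec:stability} then
control the influence of one cell and the interaction of two distant
cells.

\subsection{Independent pieces}

Choose a maximal \(r\)-separated set \(x_1,\dots,x_n\) in \(M\) and a Borel
partition of \(M\) into cells \(Q_i\subset B(x_i,r)\). The balls
\(B(x_i,r/2)\) are disjoint, so \(n\leqslant Cr^{-2m}\leqslant CN^m\). Define
nonnegative operators \(\mathsf A_i\) on \(\cH_N\) by
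\[
 \langle\mathsf A_is,s\rangle=\int_{Q_i}|s|^2\,\dV .
\]
Their sum is the identity. Hence, if the \(\zeta_{j,i}\) are independent and
standard Gaussian in \(\cH_N\), the sections
\[
 s_j=\sum_{i=1}^n\mathsf A_i^{1/2}\zeta_{j,i},\qquad 1\leqslant j\leqslant k,
\]
form a standard system \(\bs\). We use this realization from now on, and we
put \(W_i=(\zeta_{1,i},\dots,\zeta_{k,i})\).

Let \(\bs^{(i)}\) be obtained by replacing \(W_i\) with an independent copy.
If \(\dist(z,x_i)\geqslant2r\), then \eqref{eq:coherent}, (K1) and (K2) give
\[
 \E|\langle s_j-s_j^{(i)},e_z\rangle|^2
 =2\langle\mathsf A_ie_z,e_z\rangle
 =2\int_{Q_i}\mathsf b_N(w)\,\tau_N(z,w)\,\dV(w)\leqslant CN^{-81m}.
\]
Thus \(\bs^{(i)}\) is a modification of \(\bs\) at \(x_i\).

\subsection{Size and locality of the differences}

Let \(\E_i\) denote integration over \(W_i\) alone, and put
\(\Delta_i=I-\E_i\). These operators are commuting orthogonal projections in
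\(L^2\). For a real test form \(\psi\), the martingale differences
\[
 D_i(\psi)=\E_{i+1}\cdots\E_n\Delta_iX_N^\psi
\]
are linear in \(\psi\) and have sum \(X_N^\psi-\E X_N^\psi\). Differences with
distinct indices are orthogonal, so
\begin{equation}\label{eq:covariance}
 \Cov(X_N^\psi,X_N^{\psi'})=\sum_i\E[D_i(\psi)D_i(\psi')].
\end{equation}
We allow \(\psi\) to depend on \(N\), and call it \emph{moderate} if
\(\|\psi\|_{\sC^2(M)}=O(N^{4m})\). For such a form, the last term in
Proposition~\ref{prop:stability} is \(O(N^{k-6m})\), hence \(O(a_Nr^2)\).

\begin{pro}\label{prop:martingale}
Let \(\psi\) be moderate, and let \(Y_i\) be the conditional expectation of
\(D_i(\psi)\) given those \(W_{i'}\) for which \(\dist(x_i,x_{i'})<6r\). Then
\begin{gather}
 \|Y_i\|_4\leqslant\|D_i(\psi)\|_4\leqslant Ca_N\bigl([\psi]_{x_i}+r^2\bigr),
 \label{eq:size}\\
 \Bigl\|X_N^\psi-\E X_N^\psi-\sum_iY_i\Bigr\|_2\leqslant Ca_Nr^2.
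 \label{eq:locality}
\end{gather}
\end{pro}

\begin{proof}
The variable \(\Delta_iX_N^\psi\) is the conditional expectation of
\(X^\psi(\bs)-X^\psi(\bs^{(i)})\) given \(W_1,\dots,W_n\). Conditional
expectations contract \(L^4\), so \eqref{eq:size} follows from
Proposition~\ref{prop:stability}.

Say that \(i'\) is far from \(i\) if \(\dist(x_i,x_{i'})\geqslant6r\). For such
a pair, split \(\psi\) by means of \(\chi=\chi_{x_i,2r}\). The form
\((1-\chi)\psi\) vanishes on \(B(x_i,2r)\), the form \(\chi\psi\) vanishes on
\(B(x_{i'},2r)\), and both have \(\sC^2\) norm \(O(N^{4m+1})\).
Lemma~\ref{lem:remote} gives
\[
 \|\Delta_{i'}\Delta_iX_N^\psi\|_2
 \leqslant\|\Delta_iX_N^{(1-\chi)\psi}\|_2+\|\Delta_{i'}X_N^{\chi\psi}\|_2
 \leqslant CN^{k-6m}.
\]
Now \(Y_i\) is obtained from \(D_i(\psi)\) by applying \(\E_{i'}\) for every
far \(i'\). Applying these operators one at a time, we get
\[
 \|D_i(\psi)-Y_i\|_2
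 \leqslant\sum_{i'\text{ far}}\|\Delta_{i'}D_i(\psi)\|_2
 \leqslant\sum_{i'\text{ far}}\|\Delta_{i'}\Delta_iX_N^\psi\|_2
 \leqslant CnN^{k-6m}.
\]
The sum over \(i\) is \(O(N^{k-4m})\), which proves~\eqref{eq:locality}.
\end{proof}

\subsection{Smoothing the domain tests}\label{sec:smoothing}

Let \(G\) be a fixed domain with \(\sC^2\) boundary, and put
\(\delta=N^{-2m}\). Using functions of the signed distance to \(\partial G\),
choose \(\sC^2\) functions
\[
 0\leqslant\chi_G^-\leqslant\chi_G\leqslant\chi_G^+\leqslant1
\]
that agree with \(\chi_G\) outside the \(\delta\)-neighbourhood of
\(\partial G\) and whose derivatives of order \(j\leqslant2\) are
\(O(\delta^{-j})\). The forms \(\chi_G^\pm\beta\) and
\(\theta_G=(\chi_G^+-\chi_G^-)\beta\) are moderate. By \eqref{eq:trace}
and~\eqref{eq:mean-mass}, the nonnegative variable \(X_N^{\theta_G}\) is at
most \(CN^k\) and has mean at most \(CN^k\delta\). Therefore
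\begin{equation}\label{eq:smoothing}
 \|X_N^{\theta_G}\|_2\leqslant CN^k\delta^{1/2}\leqslant Ca_N.
\end{equation}
Thus, for uniformly bounded \(g\), replacing \(g\chi_G\beta\) by
\(g\chi_G^-\beta\) changes the statistic by \(O(a_N)\) in \(L^2\).

Let \(I_G=\{i:\dist(x_i,\partial G)<5r\}\). The \(6r\)-neighbourhood of
\(\partial G\) has volume \(O(r)\), so \(\#I_G\leqslant Cr^{1-2m}\). For
\(i\notin I_G\), the function \(\chi_G^-\) is constant on \(B(x_i,4r)\).
Hence, for \(U\) and \(f\) as in case~(D), inequality~\eqref{eq:size} gives
\begin{equation}\label{eq:domain-size}
 \|D_i(f\chi_U^-\beta)\|_4\leqslant
 \begin{cases}Ca_N,&i\in I_U,\\ Ca_Nr^2,&i\notin I_U.\end{cases}
\end{equation}

\section{Variance asymptotics without conditioning}\label{sec:variance}

This section proves Main Theorem~\ref{main:variance} for
\(\cP=\varnothing\). In view of Theorem~\ref{thm:SZ}, what remains is the
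positivity in case~(S) and the dependence on the weight in case~(D).

\subsection{Smooth statistics}

\begin{pro}\label{prop:positive}
In case~\textup{(S)}, \(\Var X_N^\varphi\geqslant cN^{2k-m-2}\).
\end{pro}

\begin{proof}
Put \(\eta=\ddc\varphi\), and fix a holomorphic chart around a point \(x_*\)
where \(\eta\neq0\). For \(x\) in the chart, let \(\eta_x\) be the constant
form on \(\mathbb C^m\) given by the value of \(\eta\) at \(x\). Let
\(|\cdot|_x\) be the norm defined by \(\omega\) at \(x\), and put
\(g_x(u)=e^{-|u|_x^2}\). For
\(\mathbf t=(t_2,\dots,t_k)\in(\mathbb C^m)^{k-1}\), define the real
continuous function
\[
 \Phi(x,\mathbf t)=\int_{\mathbb C^m}g_x(u)
 \bigwedge_{j=2}^k\ddc_u\,g_x(u-t_j)\wedge\eta_x .
\]
For \(k=1\) the wedge product is empty and there is no parameter
\(\mathbf t\).

\smallskip\noindent\emph{Choice of the translations.}
We claim that \(\Phi(x_*,\cdot)\not\equiv0\). Write \(g=g_{x_*}\), and
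normalize Lebesgue measure so that \(\int g(t)\,\mathrm dt=1\). For a complex
linear form \(\gamma\), the convolution \(g*|\gamma|^2\) differs from
\(|\gamma|^2\) by a constant. By Fubini's theorem, for linear forms
\(\gamma_2,\dots,\gamma_k\),
\[
 \int\Phi(x_*,\mathbf t)\prod_{j=2}^k|\gamma_j(t_j)|^2\,\mathrm d\mathbf t
 =\int_{\mathbb C^m}g\;\bigwedge_{j=2}^k\ddc|\gamma_j|^2\wedge\eta_{x_*}.
\]
The forms \(\ddc|\gamma|^2\) are constant and span all constant
\((1,1)\)-forms. Their \((k-1)\)-fold products therefore span the constant
\((k-1,k-1)\)-forms. Since \(\eta_{x_*}\) is nonzero and has the
complementary bidegree, the right side is nonzero for some choice of the
\(\gamma_j\). This proves the claim. By continuity, we may fix \(\mathbf t\)
and a small ball \(K\) about \(x_*\) such that
\(\int_K\Phi(x,\mathbf t)\,\dV(x)\neq0\).

\smallskip\noindent\emph{The test variable.}
Put \(\xi_j(z)=\langle s_j,e_z\rangle\) and \(w_j(z)=|\xi_j(z)|^2-1\). Gaussian
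regression gives \(\E[w_j(y)\mid\xi_j(z)]=\tau_N(z,y)\,w_j(z)\). Moreover,
\(|\xi_j(z)|^2\) is a standard exponential variable, and
\(\int_0^\infty(t-1)e^{-t}\log t\,\mathrm dt=1\). Hence
\begin{equation}\label{eq:w}
 \E[w_j(y)w_j(z)]=\tau_N(z,y),\qquad
 \E[w_j(y)\log|s_j(z)|]=\tfrac12\tau_N(z,y).
\end{equation}
With \(t_1=0\), define the centred variables
\[
 H_x=\prod_{j=1}^kw_j\bigl(x+t_j/\sqrt N\bigr),\qquad
 H=\int_KH_x\,\dV(x).
\]
Independence and~\eqref{eq:w} give
\(0\leqslant\E[H_xH_{x'}]\leqslant\tau_N(x,x')\). Thus
\(\E H^2\leqslant CN^{-m}\) by~\eqref{eq:global}.

\smallskip\noindent\emph{The covariance.}
By Lemma~\ref{lem:means}, \eqref{eq:w} and integration by parts,
\[
 \E[H_xX_N^\varphi]=2^{-k}\int_M\tau_N(\cdot,x)
 \bigwedge_{j=2}^k\ddc\tau_N\bigl(\cdot,x+t_j/\sqrt N\bigr)\wedge\eta .
\]
Multiply this identity by \(N^{m-k+1}\). By~\eqref{eq:global}, the integrand
is then bounded by \(CN^m\tau_N(\cdot,x)\,\dV\). So the integral is bounded
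uniformly in \(x\) and \(N\), and the contribution of
\(M\setminus B(x,R/\sqrt N)\) tends to zero as \(N\to\infty\) and then
\(R\to\infty\).

On the ball, substitute \(z=x+u/\sqrt N\). The pullback of
\(N^{m-k+1}\eta\) tends to \(\eta_x\). The rescaled transition maps to normal
coordinates at \(x\) tend smoothly to a linear isometry, so (K3) shows that
\[
 \tau_N\bigl(x+u/\sqrt N,\;x+t_j/\sqrt N\bigr)\longrightarrow g_x(u-t_j)
\]
in \(\sC^2\) on compact sets. It follows that
\(N^{m-k+1}\E[H_xX_N^\varphi]\to2^{-k}\Phi(x,\mathbf t)\) boundedly for
\(x\in K\). Integration over \(K\) gives
\(|\E[HX_N^\varphi]|\geqslant cN^{k-m-1}\). Finally, by Cauchy--Schwarz,
\[
 \Var X_N^\varphi\geqslant\frac{(\E[HX_N^\varphi])^2}{\E H^2}
 \geqslant cN^{2k-m-2}.\qedhere
\]
\end{proof}

\subsection{Weighted-domain statistics}

\begin{pro}\label{prop:weighted}
In case~\textup{(D)},
\(v_N^{-1}\Var X_N^\varphi\to\nu_{m,k}\int_{\partial U}f^2\,\mathrm d\sigma\).
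\end{pro}

\begin{proof}
By~\eqref{eq:scales},
\begin{equation}\label{eq:negligible}
 a_N^2\leqslant a_N^2r^{2-2m}=v_N\,r\,\ell^{2m+1}=o(v_N).
\end{equation}
In particular, the smoothing of Section~\ref{sec:smoothing} changes each
statistic below by \(o(\sqrt{v_N})\) in \(L^2\). For a function \(g\), write
\(D_i[g]=D_i(g\chi_U^-\beta)\), and consider the positive measures
\[
 \lambda_N=v_N^{-1}\sum_i\|D_i[1]\|_2^2\;\delta_{x_i},
\]
where \(\delta_{x_i}\) is the unit mass at \(x_i\). By~\eqref{eq:covariance}
and Theorem~\ref{thm:SZ}(ii),
\begin{equation}\label{eq:total}
 \lambda_N(M)\longrightarrow\nu_{m,k}\,\sigma(\partial U).
\end{equation}

\smallskip\noindent\emph{Freezing the weight.}
By~\eqref{eq:size}, the norm \(\|D_i[f-f(x_i)]\|_2\) is \(O(a_Nr)\) for
\(i\in I_U\) and \(O(a_Nr^2)\) otherwise. Hence
\[
 \sum_i\bigl\|D_i[f]-f(x_i)D_i[1]\bigr\|_2^2
 \leqslant Ca_N^2r^{3-2m}=o(v_N).
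\]
The triangle inequality, \eqref{eq:covariance} and~\eqref{eq:total} now give
\begin{equation}\label{eq:frozen}
 v_N^{-1}\Var X_N^\varphi=\int_Mf^2\,\mathrm d\lambda_N+o(1).
\end{equation}

\smallskip\noindent\emph{The mass of a small ball.}
Let \(G\) be a fixed, sufficiently small geodesic ball centred on
\(\partial U\). Its boundary is transverse to \(\partial U\), so the
\(6r\)-neighbourhoods of the two boundaries meet in a set of volume
\(O(r^2)\). Thus \(\#(I_U\cap I_G)\leqslant Cr^{2-2m}\). The form
\(\chi_G^-\chi_U^-\beta\) is moderate. By~\eqref{eq:size}, the norm
\(\|D_i[\chi_G^--\chi_G(x_i)]\|_2\) is \(O(a_N)\) for \(i\in I_G\) and
\(O(a_Nr^2)\) otherwise. Combining this with~\eqref{eq:domain-size} for
\(f=1\), and then using~\eqref{eq:negligible}, we obtain
\[
 \sum_i\bigl\|D_i[\chi_G^--\chi_G(x_i)]\bigr\|_2\,\|D_i[1]\|_2
 \leqslant Ca_N^2\bigl(\#(I_U\cap I_G)+nr^2\bigr)=o(v_N).
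\]
Write \(X(S)=X_N^{\chi_S\beta}\) for a Borel set \(S\).
By~\eqref{eq:covariance}, the last bound says that the smoothed versions of
\(X(U\cap G)\) and \(X(U)\) have covariance \(v_N(\lambda_N(G)+o(1))\).

We compute this covariance a second time. By transversality, the domains
\(U\cap G\) and \(U\setminus\overline G\) are \(\sC^2\)-diffeomorphic near
their corners to the product of a quadrant with \(\mathbb R^{2m-2}\), so
Theorem~\ref{thm:SZ}(ii) applies to both. In particular, all variances
involved are \(O(v_N)\), and smoothing changes the covariance by
\(o(v_N)\). By~\eqref{eq:mean-mass}, we have
\(X(U)=X(U\cap G)+X(U\setminus\overline G)\) almost surely. Therefore
\begin{align*}
 2\Cov\bigl(X(U\cap G),X(U)\bigr)
 &=\Var X(U)+\Var X(U\cap G)-\Var X(U\setminus\overline G)\\
 &=v_N\bigl(2\nu_{m,k}\,\sigma(\partial U\cap G)+o(1)\bigr),
\end{align*}
since the areas of \(U\cap\partial G\) and of \(\partial U\setminus G\)
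cancel. We conclude that
\begin{equation}\label{eq:ball}
 \lambda_N(G)\longrightarrow\nu_{m,k}\,\sigma(\partial U\cap G).
\end{equation}

\smallskip\noindent\emph{Identification of the limit.}
Let \(\varepsilon>0\). Vitali's covering theorem provides finitely many
disjoint balls \(G\) as above, of radius less than \(\varepsilon\), that
cover \(\partial U\) up to a set of area less than \(\varepsilon\). By
\eqref{eq:total} and~\eqref{eq:ball}, the \(\lambda_N\)-mass outside their
union has limit at most \(\nu_{m,k}\varepsilon\). On each ball, \(f^2\) has
oscillation \(O(\varepsilon)\). Hence
\[
 \limsup_{N\to\infty}\Bigl|\int_Mf^2\,\mathrm d\lambda_N
 -\nu_{m,k}\int_{\partial U}f^2\,\mathrm d\sigma\Bigr|\leqslant C\varepsilon .
\]
Letting \(\varepsilon\to0\) and using~\eqref{eq:frozen} finishes the proof.
\end{proof}

\section{Conditioning and the Gaussian limit}\label{sec:conclusion}

The two classes of tests can now be treated together. Define a moderate
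form \(\psi\) and a scale \(\alpha_N\) by
\[
 (\psi,\alpha_N)=
 \begin{cases}
 (\varphi,\ a_Nr^2)&\text{in case (S)},\\
 (f\chi_U^-\beta,\ a_N)&\text{in case (D)}.
 \end{cases}
\]
In both cases \(a_N[\psi]_E\leqslant C\alpha_N\) for every \(E\).
By~\eqref{eq:scales}, the quantity \(\alpha_N^2r^{-d}\) equals
\(v_N\ell^{2m+4}\) in case~(S) and \(v_N\ell^{2m+1}\) in case~(D). Thus
\begin{equation}\label{eq:ratio}
 \kappa_N:=\alpha_N/\sqrt{v_N}\leqslant r^{d/2}\ell^{m+2}\longrightarrow0.
\end{equation}

\subsection{Conditioning as a local modification}

Let \(s_j'\) be the orthogonal projection of \(s_j\) onto \(\cH_{N,\cP}\). These
projections are independent and standard Gaussian in \(\cH_{N,\cP}\), so we
may take \(X_{N,\cP}^\varphi=X^\varphi(\bs')\).

\begin{lem}\label{lem:conditioning}
With this coupling, \(\|X_{N,\cP}^\varphi-X_N^\psi\|_2\leqslant C\alpha_N\).
\end{lem}

\begin{proof}
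The orthogonal complement of \(\cH_{N,\cP}\) is spanned by the vectors
\(e_p\), \(p\in\cP\), whose Gram matrix tends to the identity by (K2). If
\(\Pi\) is the projection onto this complement and
\(\dist(z,\cP)\geqslant2r\), then
\[
 \E|\langle s_j-s_j',e_z\rangle|^2=\|\Pi e_z\|^2
 \leqslant2\sum_{p\in\cP}\tau_N(z,p)\leqslant CN^{-82m}.
\]
So \(\bs'\) is a modification of \(\bs\) at \(\cP\), and
Proposition~\ref{prop:stability} gives
\(\|X^\psi(\bs')-X_N^\psi\|_2\leqslant C\alpha_N\). This settles case~(S).

In case~(D), the inequalities
\(0\leqslant\chi_U-\chi_U^-\leqslant\chi_U^+-\chi_U^-\) hold at every point,
including any prescribed zero on \(\partial U\). Hence
\[
 |X^\varphi(\bs')-X^\psi(\bs')|\leqslant\|f\|_{\sC^0}\,X^{\theta_U}(\bs').
\]
The right side is \(O(a_N)\) in \(L^2\), by~\eqref{eq:smoothing} and
Proposition~\ref{prop:stability} applied to \(\theta_U\).
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:variance}]
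For \(\cP=\varnothing\), combine Theorem~\ref{thm:SZ} with Propositions
\ref{prop:positive} and~\ref{prop:weighted}. In general, apply
Lemma~\ref{lem:conditioning} to \(\cP\) and to the empty set. The standard
deviations of \(X_{N,\cP}^\varphi\) and \(X_N^\varphi\) then differ by
\(O(\alpha_N)\), which is \(o(\sqrt{v_N})\) by~\eqref{eq:ratio}.
\end{proof}

\subsection{Normal approximation}

We use a standard bound from Stein's method. A \emph{dependency graph} for
a family of random variables is a graph on the index set such that any two
disjoint subfamilies with no edge between them are independent.

\begin{thm}[{see \cite[Section~3.2]{Ross}}]\label{thm:Stein}
Let \(Y_1,\dots,Y_n\) be centred real random variables in \(L^4\), with a
dependency graph of maximal degree at most \(q\). If \(S=\sum_iY_i\) is not
almost surely zero, then
\[
 d_{\mathrm W}\Bigl(\frac S{\|S\|_2},\mathcal N\Bigr)\leqslant
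 C_q\Biggl(\frac{\sum_i\E|Y_i|^3}{\|S\|_2^3}
 +\frac{\bigl(\sum_i\E Y_i^4\bigr)^{1/2}}{\|S\|_2^2}\Biggr),
\]
where \(C_q\) depends only on \(q\).
\end{thm}

\begin{proof}[Proof of Main Theorem~\ref{main:clt}]
Let \(Y_i\) be the variables that Proposition~\ref{prop:martingale} attaches
to \(\psi\). Put \(S=\sum_iY_i\) and
\(F=X_{N,\cP}^\varphi-\E X_{N,\cP}^\varphi\). By~\eqref{eq:locality} and
Lemma~\ref{lem:conditioning}, we have \(\|F-S\|_2\leqslant C\alpha_N\). Main
Theorem~\ref{main:variance} and~\eqref{eq:ratio} then show that \(\|F\|_2\)
and \(\|S\|_2\) are at least \(c\sqrt{v_N}\), and
\begin{equation}\label{eq:standardized}
 \Bigl\|\frac F{\|F\|_2}-\frac S{\|S\|_2}\Bigr\|_2
 \leqslant\frac{2\|F-S\|_2}{\|F\|_2}\leqslant C\kappa_N.
\end{equation}

Join distinct indices \(i,i'\) when \(\dist(x_i,x_{i'})<12r\). Two disjoint
subfamilies of the \(Y_i\) with no edge between them depend on disjoint
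sets of the variables \(W_1,\dots,W_n\), so this is a dependency graph. Its
degrees are bounded independently of \(N\), because the \(x_i\) are
\(r\)-separated.

For \(p=3,4\) we have
\[
 \sum_i\E|Y_i|^p\leqslant\sum_i\|D_i(\psi)\|_4^p\leqslant C\alpha_N^pr^{-d}.
\]
In case~(S) this follows from~\eqref{eq:size} and \(n\leqslant Cr^{-2m}\). In
case~(D) it follows from~\eqref{eq:domain-size}, which bounds the sum by
\(Ca_N^p(r^{1-2m}+r^{2p-2m})\). Theorem~\ref{thm:Stein},
\eqref{eq:standardized} and~\eqref{eq:ratio} now give
\[
 d_{\mathrm W}\Bigl(\frac F{\|F\|_2},\mathcal N\Bigr)
 \leqslant C\bigl(\kappa_N+\kappa_N^3r^{-d}+\kappa_N^2r^{-d/2}\bigr)
 \leqslant Cr^{d/2}\ell^{3m+6}
 \leqslant CN^{-d/4}\ell^{4m+6}.
\]
Since \(\ell=b\sqrt{\log N}\), this is the stated bound.
\end{proof}

\begin{rmk}
For zero counts, that is, for \(k=m\) and \(f\equiv1\), the exponent
\(d/4=m/2-1/4\) cannot be improved, by the usual lattice argument. The
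standardized count takes its values in an arithmetic progression whose
step has order \(N^{-d/4}\). The distance to this progression is a
\(1\)-Lipschitz function that vanishes at the standardized count, while its
expectation at \(\mathcal N\) is at least \(cN^{-d/4}\).
\end{rmk}

\end{document}
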